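\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cU{{\mathcal U}}

\title{Near-Linear Time Four-Coloring by Local Reductions,\\ up to the Flat Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen and Thorup showed that planar graphs can be 4-colored in $O(n\log n)$ time. We give a short derivation of this bound from Steinberger's proof of the Four Color Theorem and one statement about the flat parts of internally 6-connected triangulations. We do not prove that statement. It is the main computer-assisted result of Inoue et al., so this paper falls short of an independent proof of their theorem.

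Without assuming any of their results, we prove that 4-coloring reduces in $O(n\log n)$ time to coloring one graph, which is either of bounded size or has linearly many large flat balls free of D-reducible configurations. The algorithm makes only local reductions. It needs no list of configurations, no discharging, and no separate recursion for short separating cycles.
\end{abstract}

\section{Introduction}

Appel and Haken \cite{AH} proved in 1976 that four colors suffice for every planar graph, answering a question from 1852. A later proof of this Four Color Theorem (4CT), by Robertson, Sanders, Seymour and Thomas \cite{RSST96,RSST97}, finds a coloring in quadratic time. That bound stood for thirty years, until the following result.

\begin{thm}[Inoue et al.\ \cite{IKM}]\label{thm:main}
A 4-coloring of an $n$-vertex planar graph can be computed deterministically in $O(n\log n)$ time.
\end{thm}

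The same authors have since reached linear time by adding a data structure \cite{IKM2}. That work takes its graph theory from \cite{IKM}, which is the only proof of Theorem~\ref{thm:main} known to us.

The classic proofs of the 4CT put charges on the vertices, redistribute them locally, and find a reducible configuration near each vertex that ends with positive charge. There may be only a few such vertices, while a fast algorithm needs linearly many reductions at once. Two things stand in the way. The graph may be \emph{flat} almost everywhere, meaning that its final charges are zero. It may also have many short separating cycles, near which the classic analysis does not apply. We give a short treatment of everything except the first obstacle. Flat balls are defined in Section~\ref{sec:results}.

\begin{thm}\label{thm:reduce}
For every integer $\rho\ge1$ there are constants $r$ and $c>0$ for which the following holds. From an $n$-vertex planar graph $G$ we can compute in $O(n)$ time a planar graph $G^*$ of order $n^*\le n$, such that any 4-coloring of $G^*$ can be turned into one of $G$ in $O(n\log n)$ time, and
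\begin{itemize}
\item[(i)] $n^*<r$, or
\item[(ii)] $G^*$ is a triangulation with at least $cn^*$ pairwise non-touching flat $\rho$-balls, none of which contains a D-reducible configuration.
\end{itemize}
Both computations are deterministic.
\end{thm}

Theorem~\ref{thm:main} follows once outcome (ii) is excluded for some $\rho$. The next result excludes it for $\rho=14$.

\begin{thm}[the flat case, {\cite[Theorem 5.1]{IKM}}]\label{thm:flat}
Let $v$ be a vertex of an internally 6-connected triangulation. If Steinberger's rules leave final charge zero on every vertex within distance 12 of $v$, then a D-reducible configuration appears within distance 14 of $v$.
\end{thm}

\paragraph{What is and is not simplified.}
Theorem~\ref{thm:flat} is the hardest part of \cite{IKM}. Its proof takes up most of Sections 7--11 and the appendix of that paper. We have not been able to avoid it or to shorten its proof. It is used only in Section~\ref{sec:overall}, and Theorem~\ref{thm:reduce} does not depend on it.

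The simplification concerns the passage from the flat case to the algorithm. We discharge only in internally 6-connected triangulations, so Steinberger's theorem \cite{Ste} can be used unchanged. Short separating cycles become local reductions, which removes the recursion over a tree of cycles in \cite[Section 13]{IKM}. In exchange, our constants are much larger, and our reductions are not drawn from the explicit list in \cite[Theorem 3.3]{IKM}.

\paragraph{Earlier ideas.}
The simultaneous Kempe changes of Lemma~\ref{lem:batch}, with their derandomization, come from \cite{IKM}; Lipton and Miller \cite{LM} had batched recolorings for 5-coloring. The summation in Lemma~\ref{lem:charge} follows \cite[Section 6.3]{IKM}, and cartwheels are truncated in a related way in \cite{RSSTc}. Lemma~\ref{lem:birkhoff} is essentially due to Birkhoff \cite{Bir}; see also \cite{RSST97}. Deriving a linear bound from bounds for discs and annuli is the scheme of Postle and Thomas \cite{PT}. Replacing a piece with small boundary by a smaller equivalent piece is standard in kernelization \cite{BFL}. A flat case had been treated earlier, also by computer, for the torus \cite{Torus}.

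\paragraph{Computer checks.}
We make no new computer checks. Theorem~\ref{thm:reduce} relies on those in \cite{Ste}, and Theorem~\ref{thm:main} also relies on those behind Theorem~\ref{thm:flat}.

\paragraph{Preliminaries.}
A \emph{coloring} is a proper 4-coloring. A \emph{triangulation} is a simple graph on at least four vertices, drawn in the sphere with only triangular faces. A planar graph can be embedded \cite{HT} and triangulated in linear time. We write $d(v)$ for the degree of $v$, and $B_j(K)$ for the set of vertices within distance $j$ of a vertex or vertex set $K$. Two vertex sets \emph{touch} if they intersect or are joined by an edge.

A cycle is \emph{obstructing} if it has length at most 4 and a vertex on each side, or length 5 and at least two vertices on each side. A triangulation is \emph{internally 6-connected} if it has minimum degree at least 5 and no obstructing cycle. We use the standard fact that a minimal set separating two given vertices of a triangulation induces a cycle, whose two sides are the two components left by its removal.

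\section{Classic 4CT (the parts we use)}

\subsection{Patches and D-reducibility}

Let $S$ be a vertex set in a triangulation $G$. Take disjoint copies of the faces incident with $S$, and glue them along the edges that have an end in $S$. The result is a triangulated surface $F(S)$ whose interior vertices are the vertices of $S$. A neighbor of $S$ may have several copies on the boundary. For $K\subseteq S$, the surface $F(K)$ is determined by $F(S)$.

We call $S$ a \emph{patch} if $F(S)$ is a disc whose boundary has length at least 3. This boundary is the \emph{ring} of $S$. A patch is connected, and its ring has no chord in $F(S)$. If $G[S]$ and $G-S$ are connected and $G-S$ has at least three vertices, then $S$ is a patch. Indeed, $F(S)$ is then a face of $G-S$ with its boundary walk unfolded into a cycle. A coloring of $G-S$ gives a coloring of the ring, and it extends to $G$ exactly when this ring coloring extends to $F(S)$.

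A \emph{pairing} $\pi$ splits the four colors into two pairs. The \emph{$\pi$-chains} of a colored graph are the components of the subgraphs induced by the two pairs. Swapping the two colors on any set of $\pi$-chains gives another coloring; this is a \emph{Kempe change}.

A \emph{$\pi$-pattern} of a ring coloring is a non-crossing partition of the ring vertices in which each class uses colors from one pair, and consecutive vertices with colors from the same pair share a class. By planarity, the $\pi$-chains of a colored induced subgraph of $G-S$ containing the neighbors of $S$ cut out a $\pi$-pattern on the ring. So do the $\pi$-chains of a coloring of $F(S)$. A \emph{swap} in a pattern exchanges the paired colors on a union of classes.

A ring coloring has \emph{level} 0 if it extends to $F(S)$. It has level at most $i+1$ if, for some pairing $\pi$, every $\pi$-pattern has a swap that gives level at most $i$. The patch is \emph{D-reducible} if every ring coloring has finite level. This is the classical notion of Heesch \cite{Hee}.

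A \emph{near-triangulation} is a connected plane graph whose bounded faces are triangles. A \emph{configuration} is a near-triangulation with a prescribed degree at each vertex, subject to the usual conditions \cite{RSST97,Ste}. It \emph{appears} in $G$ if it is an induced subgraph whose bounded faces are faces of $G$ and whose vertices have the prescribed degrees. Its vertex set $S$ is then a patch, and $F(S)$ is what is usually called its free completion. D-reducibility of the configuration means D-reducibility of this patch.

\begin{lem}\label{lem:birkhoff}
Let $S$ be a patch with ring length $k\le5$. Then $S$ is D-reducible, or $k=5$ and every ring coloring with three colors extends to $F(S)$.
\end{lem}

\begin{proof}
Let the ring be $x_0\dots x_{k-1}$. Let $\cA$ and $\cC$ be the sets of ring colorings of level 0 and of infinite level, and suppose that $\cC\ne\emptyset$. The two sets are disjoint and invariant under permuting colors, so we identify colorings that differ by a permutation.

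Both sets are \emph{closed}: for each member and each pairing, there is a pattern all of whose swaps stay in the set. For $\cC$ this follows from the definition of levels, and for $\cA$ we use the chains of an extension. We apply the 4CT to planar graphs obtained from $F(S)$ by changes outside the ring. As the ring has no chord, identifying two non-consecutive ring vertices creates no loop.

If $k=3$, the only ring coloring lies in $\cA$, a contradiction.

If $k=4$, take $\phi\in\cC$ and a pairing that separates the colors of $x_0,x_2$ from those of $x_1,x_3$. Take a pattern whose swaps stay in $\cC$. It is non-crossing, so by symmetry we may assume that it separates $x_0$ from $x_2$. Then $\cC$ contains both ring colorings that agree with $\phi$ on whether $x_1$ and $x_3$ have equal colors. One of them lies in $\cA$, by the 4CT with $x_1$ and $x_3$ identified or joined. This is again a contradiction.

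Let $k=5$, with indices modulo 5. Let $P_i$ be the ring coloring with three colors in which the color of $x_i$ occurs once. Let $Q_i$ be the one with four colors in which $x_{i-1}$ and $x_{i+1}$ agree. The colorings that use one pair on $x_i,x_{i+1},x_{i+3}$ and the other pair on $x_{i+2},x_{i+4}$ form the array
\[
M_i=\begin{pmatrix}P_i&P_{i+1}\\ Q_{i+2}&Q_{i+4}\end{pmatrix}.
\]
Swapping at $x_{i+3}$ moves along a row, and swapping at $x_{i+4}$ moves along a column. In each pattern one of these two vertices is a class by itself. So a closed set containing an entry of $M_i$ contains its row or its column.

Adding a vertex adjacent to the whole ring shows that $\cA$ contains some $P_i$. Suppose that $\cC$ also contains one. After a rotation, $P_0\in\cC$ and $P_1\notin\cC$, so $M_0$ gives $Q_2\in\cC$. Identifying $x_1$ and $x_3$ shows that $\cA$ meets $\{P_0,P_4,Q_2\}$, so $P_4\notin\cC$. Now $M_4$ gives $Q_3\in\cC$, and then $M_1$ gives $Q_0\in\cC$. But adding the edges $x_0x_2$ and $x_0x_3$ shows that $\cA$ meets $\{P_0,Q_0,Q_2,Q_3\}$, a contradiction.

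Thus $\cC$ contains no $P_i$, and the bottom rows show that it contains every $Q_i$. Hence $\cA$ contains no $Q_i$, and the top rows show that it contains every $P_i$.
\end{proof}

\subsection{Steinberger's theorem}

A \emph{cartwheel} is a near-triangulation whose vertices are a \emph{hub}, an induced cycle of its neighbors, called \emph{spokes}, and a second induced cycle bounding the outer face. Each vertex has a prescribed degree of at least 5. This is the actual degree for the hub and the spokes, and exceeds the actual degree for the outer vertices. In an internally 6-connected triangulation, $B_2(v)$ induces a cartwheel with hub $v$ \cite{Bir}.

Give each vertex the charge $10(6-d(v))$. By Euler's formula the total is 120. A \emph{rule} is a near-triangulation without cut-vertices, with a degree interval at each vertex, a directed edge, and a positive integer. Each appearance of the rule with degrees in the given intervals sends that amount of charge along the edge. All vertices of a rule are within distance 2 of both ends of its edge. The \emph{final charge} $T(v)$ therefore depends only on the cartwheel of $v$.

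\begin{thm}[Steinberger {\cite[Section 4]{Ste}}]\label{thm:ste}
There are a finite set of rules and a finite set $\cU$ of D-reducible configurations, each containing a triangle, with the following property. In every cartwheel in which no member of $\cU$ appears,
\begin{itemize}
\item[(a)] the final charge of the hub is at most $0$, and
\item[(b)] if the hub has degree at least 12, no spoke sends it more than $5$.
\end{itemize}
\end{thm}

Part (b) is the estimate by which (a) is proved for large hubs. One unit of charge in \cite{Ste} is ten of ours. We fix these rules, and call a vertex $v$ of an internally 6-connected triangulation \emph{flat} if $T(v)=0$ and $d(v)\le12$.

\section{Our results (high level description)}\label{sec:results}

Fix $\rho\ge1$. All constants below may depend on $\rho$.

\begin{dfn}
A vertex set $S$ of a triangulation $G$ is a \emph{reduction} if one of the following holds.
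\begin{itemize}
\item[\rm(R1)] $S$ is a D-reducible patch.
\item[\rm(R2)] $S$ is a patch with ring length 5 and $|S|\ge2$, and every ring coloring with three colors extends to $F(S)$.
\item[\rm(R3)] $S$ is the vertex set of the closed annulus $A$ between two disjoint cycles, and there is a triangulated annulus $A'$ with the same two boundary cycles and fewer vertices, such that the same colorings of these cycles extend to $A$ and to $A'$.
\end{itemize}
The set $S$ is a \emph{flat $\rho$-ball} if $F(S)$ is isomorphic to $F(B_\rho(v))$ for a ball $B_\rho(v)$ of flat vertices in some internally 6-connected triangulation. A \emph{site} is a reduction or a flat $\rho$-ball.
\end{dfn}

Every site is connected. A set is \emph{$r$-small} if it has at most $r$ vertices, each of degree at most $r$ in $G$. Our structural result is the following.

\begin{thm}\label{thm:sites}
There are constants $r$ and $c>0$ such that, in every triangulation of order $n\ge r$, every maximal family of pairwise non-touching $r$-small sites has at least $2cn$ members.
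\end{thm}

\paragraph{Organization of the proof.}
Section~\ref{sec:charge} bounds the non-flat part of an internally 6-connected triangulation. Section~\ref{sec:disc} deduces that a patch containing no site has size at most linear in its ring length. In Section~\ref{sec:linear} we enlarge any set meeting all sites to a connected set, which cuts the graph into such patches. This proves Theorem~\ref{thm:sites}. The algorithm is in Sections~\ref{sec:batch} and~\ref{sec:overall}.

\section{Discharging in internally 6-connected triangulations}\label{sec:charge}

\begin{lem}\label{lem:charge}
Let $H$ be an internally 6-connected triangulation, and let $Y\subseteq V(H)$ meet every appearance of a member of $\cU$. Then the degrees of the non-flat vertices sum to $O(|Y|)$.
\end{lem}

\begin{proof}
Choose $L\ge12$ larger than the order of every rule and every member of $\cU$, and larger than every finite degree mentioned in them. An edge carries at most a constant charge $M$, since each rule fits a directed edge in at most two ways.

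Call a vertex \emph{used} if it lies in an appearance of a member of $\cU$. Such a vertex is joined to $Y$ by a path on fewer than $L$ vertices, all of degree less than $L$. So there are $O(|Y|)$ used vertices. If $e(v)$ counts the used vertices in $B_1(v)$, then $\sum_v e(v)=O(|Y|)$.

We claim that there is a constant $C$ such that every non-flat vertex $v$ satisfies
\begin{equation}\label{eq:charge}
T(v)\le C\,e(v)-\frac{d(v)}{2L+2}.
\end{equation}
The lemma follows by summing, because the final charges of the non-flat vertices add up to $120$.

First let $d(v)\le2L+2$. Then $T(v)$ is bounded, so \eqref{eq:charge} holds for large $C$ if $e(v)\ge1$. Suppose that $e(v)=0$. Every triangle of a cartwheel contains a spoke, so no member of $\cU$ appears in the cartwheel of $v$. Theorem~\ref{thm:ste} gives $T(v)\le0$, and gives $T(v)\le60-5d(v)<0$ if $d(v)\ge13$. Since $v$ is not flat, $T(v)\le-1$, which implies \eqref{eq:charge}.

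Now let $d(v)>2L+2$, and suppose that a spoke $u_0$ sends more than 5 to $v$. Consider the consecutive spokes $u_{-L},\dots,u_L$. We show that one of them is used.

Keep $v$, these spokes, and their outer neighbors. Close up what is kept into a new cartwheel by adding one new spoke and a path of $L$ new outer vertices adjacent to it. Give the new outer vertices prescribed degree $L$. The hub now has degree $2L+2$, and the other kept vertices retain their degrees.

A rule that sent charge from $u_0$ to $v$ has fewer than $L$ vertices and stays connected when $v$ is deleted. It therefore lies in the kept part, and it still applies. By Theorem~\ref{thm:ste}(b), a member of $\cU$ appears in the new cartwheel. It avoids the hub and the new vertices, whose degrees are at least $L$, so it appears in $H$. It has a triangle, and hence contains one of $u_{-L},\dots,u_L$.

Thus at most $(2L+1)e(v)$ spokes send more than 5 to $v$, and
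\[
T(v)\le60-5d(v)+M(2L+1)e(v).
\]
Since $d(v)\ge15$, we have $60-5d(v)\le-d(v)$, and \eqref{eq:charge} follows.
\end{proof}

\section{Extending the bound to patches}\label{sec:disc}

Let $S$ be a patch with ring $x_0\dots x_{k-1}$. We close $F(S)$ into a triangulation $H(S)$ as follows. Add a cycle $y_0\dots y_{k-1}$, join each $y_i$ to $x_i$ and $x_{i+1}$, and add a vertex $z$ adjacent to all the $y_i$. The surface $F(S)$ is the same in $H(S)$ as in $G$.

\begin{lem}\label{lem:close}
If a patch $S$ contains no reduction, then $H(S)$ is internally 6-connected.
\end{lem}

\begin{proof}
We first show:
\begin{itemize}
\item[$(*)$] In $F(S)$, no cycle of length at most 4 encloses a vertex, and no 5-cycle encloses more than one.
\end{itemize}
A shortest counterexample has no chord inside it. It is therefore the ring of the patch formed by the vertices it encloses. By Lemma~\ref{lem:birkhoff}, that patch satisfies (R1) or (R2), a contradiction. It follows from $(*)$ that $k\ge5$ and that $H(S)$ has minimum degree at least 5.

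Suppose that $H(S)$ has an obstructing cycle, and let $Q$ be a shortest one. Then $Q$ is induced, so it does not contain all three vertices of a face. By $(*)$, it contains some $y_i$.

If $z\in Q$, then $Q$ consists of $z$, exactly two of the $y_i$, and at most two ring vertices. With fewer than two ring vertices it would contain a face. So it has two, and they are consecutive, say $x_j$ and $x_{j+1}$, because the ring has no chord. Then $Q=z\,y_{j-1}\,x_j\,x_{j+1}\,y_{j+1}$. This cycle has only $y_j$ on one side, so it is not obstructing.

Hence $z\notin Q$. If $Q$ consists of vertices $y_i$ alone, then $k=5$ and $Q$ has only $z$ on one side. Otherwise, let $y_i,\dots,y_{i+p-1}$ be a maximal run of such vertices along $Q$. Since $Q$ contains no face, $p\ge2$ and the run is flanked by $x_i$ and $x_{i+p}$. If $p=4$ these two vertices coincide, and if $p=3$ they coincide or are adjacent. Neither can happen on a chordless ring of length at least 5.

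So $p=2$ and $Q=x_i\,y_i\,y_{i+1}\,x_{i+2}\,w$ for some vertex $w\ne x_{i+1}$ of $F(S)$. By $(*)$, the 4-cycle $x_i\,x_{i+1}\,x_{i+2}\,w$ encloses no vertex. Thus $Q$ has only $x_{i+1}$ on one side, a final contradiction.
\end{proof}

\begin{lem}\label{lem:disc}
There is an integer $a$ such that every patch $S$ with ring length $k$ that contains no site satisfies $|S|\le ak$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:close}, $H=H(S)$ is internally 6-connected. Let $Y=V(H)\setminus S$, so that $|Y|=2k+1$. Since $S$ contains no D-reducible patch, $Y$ meets every appearance of a member of $\cU$. Let $Z$ consist of $Y$ and the non-flat vertices of $H$. Flat vertices have degree at most 12, so Lemma~\ref{lem:charge} gives $\sum_{u\in Z}d(u)=O(k)$.

Every $v\in S$ is within distance $\rho$ of $Z$, since otherwise $B_\rho(v)$ would be a flat $\rho$-ball contained in $S$. On a shortest path from $Z$ to $v$, all vertices after the first are flat. Hence $|S|\le12^\rho\sum_{u\in Z}d(u)=O(k)$.
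\end{proof}

\section{Finding a linear number of sites}\label{sec:linear}

\begin{lem}\label{lem:connect}
For every integer $\ell\ge3$ there is an integer $t$ with the following property. If a nonempty set $X$ meets every reduction in a triangulation $G$ of order $n$, then $X$ is contained in a connected set $Y$ with $|Y|\le4t|X|+18n/\ell$.
\end{lem}

\begin{proof}
Put $q=\ell\,2^{16^\ell}+2$ and $t=2\ell q$. Consider any $q$ disjoint nested cycles of length at most $\ell$, each numbered clockwise. For each cycle after the first, record its length and the set of boundary colorings that extend to the annulus between it and the first cycle. There are at most $q-2$ possible records, so two agree. The larger of the corresponding annuli satisfies (R3), with the smaller one as $A'$. Thus:
\begin{itemize}
\item[$(\dagger)$] The closed annulus between the first and the last of any $q$ disjoint nested cycles of length at most $\ell$ meets $X$.
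\end{itemize}

Start with $Y=X$. While two components of $G[Y]$ are at distance at most $4t$, add a shortest path between them. This ends with $|Y|\le4t|X|$. Next, while some vertex is at distance more than $4t$ from $Y$, add that vertex. Let $s$ be the resulting number of components. They are at pairwise distance more than $4t$, and every vertex is within distance $4t$ of $Y$. The second stage added at most $s-1$ vertices, so we are done if $s=1$.

Let $s\ge2$. We claim that $|B_{2t}(K)|\ge\ell t/2$ for each component $K$. Fix a vertex $y$ in another component. For $1\le j\le t$, let $D_j$ be the component of $G-B_j(K)$ containing $y$, and let $C_j$ be the set of its neighbors. Each vertex of $C_j$ is at distance exactly $j$ from $K$, and has neighbors in both of the connected sets $D_j$ and $B_{j-1}(K)$. So $C_j$ is a minimal separator, and induces a cycle with $D_j$ as one side. Since $C_{j+1}\cup D_{j+1}\subseteq D_j$, these cycles are disjoint and nested.

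If at least half of them are longer than $\ell$, the claim holds. Otherwise, at least $\ell q$ of them have length at most $\ell$. Taking these in consecutive groups of $q$ gives $\ell$ disjoint annuli, all avoiding $K$. By $(\dagger)$, each annulus contains a vertex of $X$, which is at distance more than $4t$ from $K$. A shortest path from this vertex to $K$ cannot reach the boundary of the annulus while its distance from $K$ exceeds $t$. So each annulus has a vertex at each of the distances $t+1,\dots,2t$ from $K$. This gives $|B_{2t}(K)|\ge\ell t$ and proves the claim.

The sets $B_{2t}(K)$ are disjoint, so $s\le2n/(\ell t)$. Every vertex is within distance $4t$ of $Y$, so as long as $G[Y]$ is disconnected, we can join two of its components by adding at most $8t$ vertices. We end with a connected set of size at most $4t|X|+(8t+1)(s-1)\le4t|X|+18n/\ell$.
\end{proof}

We also need a consequence of the planar separator theorem, due to Lipton and Tarjan \cite{LT}. For every $\delta>0$ there is an $r$ such that every planar graph of order $n$ has a set of at most $\delta n$ vertices whose removal leaves components of order at most $r$.

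\begin{proof}[Proof of Theorem~\ref{thm:sites}]
Take $a$ from Lemma~\ref{lem:disc}. Put $b=6a+1$ and $\ell=36b$, take $t$ from Lemma~\ref{lem:connect}, and put $\delta=1/(32bt)$.

We first show that a set $X$ of at least three vertices that meets every site has $|X|\ge4\delta n$. Let $Y\supseteq X$ be given by Lemma~\ref{lem:connect}. If $S$ is a component of $G-Y$, then $G-S$ is connected, so $S$ is a patch. It contains no site. Each of its ring edges comes from a face of $G$ with an edge in $G[Y]$ and its third vertex in $S$. The ring lengths of all the components therefore sum to at most $2|E(G[Y])|\le6|Y|$. By Lemma~\ref{lem:disc},
\[
n\le|Y|+6a|Y|=b|Y|\le4bt|X|+n/2,
\]
which gives $|X|\ge4\delta n$.

Now take $r\ge6/\delta$ as in the result of Lipton and Tarjan, and let $n\ge r$. Let $X_0$ consist of their separating set, all vertices of degree more than $r$, and any three vertices. Then $|X_0|\le3\delta n$, and every site avoiding $X_0$ is $r$-small.

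Let $\cF$ be a maximal family as in the theorem. By maximality, $X_0\cup\bigcup_{S\in\cF}B_1(S)$ meets every site. Hence $3\delta n+r(r+1)|\cF|\ge4\delta n$, and we may take $c=\delta/(2r(r+1))$.
\end{proof}

\section{Extending a coloring to many D-reducible patches}\label{sec:batch}

For completeness we include the argument of \cite[Section 12]{IKM}, in our notation.

\begin{lem}\label{lem:batch}
Fix $r$. Given pairwise non-touching $r$-small D-reducible patches in a triangulation $G$ of order $n$, and a coloring of the rest of $G$, we can color $G$ deterministically in $O(n\log n)$ time.
\end{lem}

\begin{proof}
There are finitely many possible discs $F(S)$. So ring lengths are at most a constant $k$, levels are at most a constant $h$, and all levels can be tabulated. Since the patches do not touch, every ring is fully colored. Whenever a ring coloring has level 0, we color its patch at once.

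A \emph{phase} begins by declaring all uncolored patches \emph{active}, and consists of $h$ steps. In a step, we compute the chains of the colored graph for all three pairings. By the definition of levels, each active patch has a \emph{request} whose fulfillment lowers its level. The request consists of a pairing and, for each of the at most $k$ chains meeting the ring, a decision whether to swap it. We keep only the requests for the most popular pairing.

We then decide the chains of this pairing one at a time. Give a request weight 0 if it has been contradicted, and otherwise weight $2^{-u}$, where $u$ of its chains are undecided. The total weights after the two possible decisions for a chain average to the current total. We choose a decision that does not decrease it, looking only at the requests that involve this chain.

At the end, at least a fraction $p=2^{-k}/3$ of the active patches have their requests fulfilled. We perform the Kempe change, and the other patches become inactive. The step takes $O(n)$ time.

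A patch is colored after at most $h$ consecutive fulfilled requests. So each phase colors at least a fraction $p^h$ of the remaining patches. The others still have level at most $h$ when the next phase begins. Thus $O(\log n)$ phases suffice.
\end{proof}

\section{The overall algorithmic result}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Take $r$ and $c$ from Theorem~\ref{thm:sites}, and repeat the following round. Let $m$ be the order of the current graph.
\begin{enumerate}
\item If $m<r$, stop. Otherwise, triangulate the graph.
\item Greedily choose a maximal family $\cF$ of pairwise non-touching $r$-small reductions. If $|\cF|<cm$, stop.
\item Fix a type for each member of $\cF$. Delete those of type (R1), contract each of type (R2) to one vertex, and replace $A$ by $A'$ for each of type (R3). Merge parallel edges.
\end{enumerate}
There are $O(m)$ connected $r$-small sets. They can be listed in linear time, and each can be tested by exhaustive search in constant time. So a round takes $O(m)$ time.

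Non-touching sets have no incident face in common, so the operations in step 3 do not interfere. They give a loopless planar graph, and each removes at least one vertex. The orders therefore decrease geometrically, and we reach the final graph $G^*$ in $O(n)$ time.

To lift a coloring through one round, first undo (R2) and (R3). In case (R2), the ring avoids the color of the contracted vertex, so its coloring extends to the patch. In case (R3), the boundary coloring extends to $A'$ and hence to $A$. Only the patches of type (R1) are now uncolored, and Lemma~\ref{lem:batch} finishes in $O(m\log m)$ time. The total over all rounds is $O(n\log n)$.

If we stop in step 1, we have outcome (i). If we stop in step 2, extend $\cF$ to a maximal family of pairwise non-touching $r$-small sites. By Theorem~\ref{thm:sites}, at least $cm$ sites are added. By the maximality of $\cF$, none of them contains a reduction. They are therefore flat $\rho$-balls containing no D-reducible patch, which is outcome (ii).
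\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:flat}]
Apply Theorem~\ref{thm:reduce} with $\rho=14$. Suppose that $S$ is a flat 14-ball of $G^*$, so that $F(S)\cong F(B_{14}(v))$ for a ball of flat vertices in an internally 6-connected triangulation. By Theorem~\ref{thm:flat}, a D-reducible configuration appears in $B_{14}(v)$, and the isomorphism carries it into $S$. So outcome (ii) cannot occur, and $G^*$ has fewer than $r$ vertices. It has a coloring by the 4CT. We find one by exhaustive search and lift it to $G$.
\end{proof}

\section{Further work}

A simpler proof of all of Theorem~\ref{thm:main} now needs only a simpler proof of one qualitative statement: for some $\rho$, every flat $\rho$-ball contains a D-reducible patch. Any radius and any patches will do, and one may assume internal 6-connectivity and degrees between 5 and 12. We know no proof of this statement other than the computer-assisted one in \cite{IKM}.

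\end{document}
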